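\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Y}{\mathrm Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\hf}{\tfrac12}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Tame modules for finite $W$-algebras]{Classification of irreducible tame modules for finite $W$-algebras of type A and simply laced shifted Yangians}
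\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible modules over a finite $W$-algebra of type $A$ on which the Gelfand-Tsetlin subalgebra is diagonalizable, and give a basis and the action of the generators for each of them. All these modules are multiplicity free. The irreducible relation modules of Futorny, Ramirez and Zhang are in general only part of the list: they are exactly the irreducible Gelfand-Tsetlin modules with no critical tableau in the support. The classification extends to the shifted Yangians of types $A$, $D$, $E$ with arbitrary shift. No finiteness, integrability or highest weight condition is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Finite $W$-algebras of type $A$ are indexed by pyramids $\pi=(\pi_1\leq\dots\leq\pi_n)$, and a pyramid with a single column gives $U(\gl_n)$. Brundan and Kleshchev \cite{BK1}, \cite{BK2} presented the algebra $W(\pi)$ as a quotient of a shifted Yangian. This presentation singles out a large commutative subalgebra $\Gamma$, the Gelfand-Tsetlin subalgebra. Modules with a locally finite action of $\Gamma$ were studied by Futorny, Molev and Ovsienko \cite{FMO}. The irreducible ones were later parametrized by means of KLRW algebras \cite{KTWWY}, \cite{W}, and for $\gl_n$ their multiplicities can be computed by a dual canonical basis algorithm \cite{SW}.

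A module is called \emph{tame} if $\Gamma$ is diagonalizable on it, and \emph{thin} if, in addition, the joint eigenspaces have dimension one. Futorny, Ramirez and Zhang constructed thin modules from systems of inequalities between the entries of a tableau, first for $\gl_n$ \cite{FRZ1} and then for $W(\pi)$ \cite[Theorems 1.1 and 1.2]{FRZ2}. These are the \emph{relation modules}. For $\gl_n$ their irreducible subquotients were described by Costa, Pinto and Ramirez \cite{CPR}.

Classifications of tame or thin modules are known under finiteness hypotheses. Nazarov and Tarasov \cite{NT} found the finite-dimensional irreducible tame $\Y(\gl_n)$-modules and showed that they are thin. Brito and Mukhin \cite{BM} did the same for quantum affine algebras of type $B$, and expected tameness and thinness to be equivalent in all types. Freitas and Mukhin \cite{FM} classified the irreducible thin modules over quantum toroidal $\gl_n$ which are locally finite over each quantum affine $\mathfrak{sl}_2$, and constructed thin modules over the shifted toroidal algebras.

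The aim of this paper is to find all irreducible tame modules, with no hypothesis of this kind. We give:

\medskip
\noindent - A construction of thin modules which extends that of relation modules (Theorem \ref{thm-constr});\\
- An irreducibility criterion and an isomorphism criterion for them (Theorem \ref{thm-irr} and Proposition \ref{prop-iso});\\
- A proof that every irreducible tame module is obtained in this way (Theorem \ref{thm-class}).
\medskip

A character of $\Gamma$ is recorded by a tableau with $n$ rows, which we normalize so that interlacing entries differ by elements of $\hf+\Z$. To \emph{frame} a tableau is to cut its top row into segments, that is, arithmetic progressions with difference $1$. A segment of length $m$ freezes the inverted triangle of entries below it and, if $m<n$, leaves a \emph{wall} in row $n-m$ under the tip of the triangle. The other entries are \emph{moving}. The \emph{separators} of a row are its walls and the moving entries of the neighbouring rows.

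A framed tableau $x$ is \emph{separated} if any two moving entries of one row with integral difference have at least two separators between them, at half-integral distance. To such an $x$ we attach a module $V(x)$. Its basis consists of the integral shifts of the moving entries in which no entry passes a separator. The precise definitions are in Sections \ref{sec-sep} and \ref{sec-W}. We can now state the main theorem.

\begin{theorem}\label{thm-A}
For an irreducible $W(\pi)$-module $M$ the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is tame;
\item[(ii)] $M$ is thin;
\item[(iii)] $M\simeq V(x)$ for a separated framed tableau $x$.
\end{itemize}
\end{theorem}

Relation modules correspond to segments of length one. Longer segments are needed for every $\gl_n$ with $n\geq 3$, even at regular central characters (Example \ref{ex-crit}). A tableau is \emph{critical} if a row other than the top one has a repeated entry. The next theorem characterizes relation modules intrinsically.

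\begin{theorem}\label{thm-B}
An irreducible Gelfand-Tsetlin $W(\pi)$-module is a relation module if and only if its support contains no critical tableau.
\end{theorem}

Conjecture 1 of \cite{FRZ1} predicts that an irreducible multiplicity free Gelfand-Tsetlin $\gl_n$-module, realized on noncritical tableaux by the classical formulas, comes from an admissible set of relations. Theorem \ref{thm-B} gives this conclusion for every pyramid, and its hypothesis concerns only the support.

We deduce both theorems from a result on shifted Yangians. Here tameness and thinness refer to the Cartan currents.

\begin{theorem}\label{thm-C}
Let $\g$ be of type $A$, $D$ or $E$ and let $\mu$ be any shift. Every irreducible tame $\Y_\mu(\g)$-module is thin. These modules are exactly the modules $V(x)$ attached to the separated configurations $x$ of shift $\mu$.
\end{theorem}

For $\mu=0$ this extends the classification of \cite{NT} to infinite-dimensional modules and to types $D$ and $E$. It also proves the Yangian form of the expectation of \cite{BM} in the simply laced case. We do not treat the other types or the $q$-analogues.

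Several ingredients come from earlier work. The formulas for the action are the difference operators of \cite{GKLO}, \cite{KWWY}, and restricting such formulas by inequalities is the method of \cite{FRZ1}, \cite{FRZ2}. The requirement of two separators extends the admissibility condition of those papers. It also parallels the condition of Kleshchev and Ram \cite{KR} for homogeneous modules over KLR algebras. The operators $e_s,f_s$ below are $\ell$-root operators in the sense of Young \cite{Yo}. The degree in Lemma \ref{lem-weak} is modelled on the KLR grading, and the poset of Section \ref{sec-class} is a heap, as in \cite{St}. The main work is in Sections \ref{sec-supp} and \ref{sec-class}, where the moving entries and the walls are recovered from an arbitrary irreducible tame module.

\section{Shifted Yangians and finite $W$-algebras}

We work over $\C$. Let $\g$ be a simply laced simple Lie algebra with Cartan matrix $(c_{ij})_{i,j\in I}$. Elements of $I$ will be called \emph{rows}, and $i\sim j$ means $c_{ij}=-1$. We fix a total order on $I$. For $\mathfrak{sl}_n$ it is the usual order on $\{1,\dots,n-1\}$.

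For $\mu\in\Z^I$ the shifted Yangian $\Y_\mu=\Y_\mu(\g)$ is generated by $E_{i,r},F_{i,r}$, $r\geq0$, and by the mutually commuting coefficients of the series
\[
H_i(w)=\sum_{m\in\Z}H_{i,m}w^{-m-1}=w^{\mu_i}+\text{lower powers of }w.
\]
The relations are $[E_{i,r},F_{j,k}]=\de_{ij}H_{i,r+k}$ and
\begin{align}
[H_{i,m+1},E_{j,k}]-[H_{i,m},E_{j,k+1}]&=\tfrac{c_{ij}}2(H_{i,m}E_{j,k}+E_{j,k}H_{i,m}),\label{HE}\\
[E_{i,r+1},E_{j,k}]-[E_{i,r},E_{j,k+1}]&=\tfrac{c_{ij}}2(E_{i,r}E_{j,k}+E_{j,k}E_{i,r}),\label{EE}\\
[E_{i,r},E_{j,k}]&=0\quad\text{if }c_{ij}=0,\label{far}\\
[E_{i,r},[E_{i,r'},E_{j,k}]]+[E_{i,r'},[E_{i,r},E_{j,k}]]&=0\quad\text{if }i\sim j,\label{serre}
\end{align}
together with the same four relations for $F$, with the right-hand sides negated.

\subsection{Tame modules}
A \emph{weight} is a tuple $\ga=(\ga_i(w))$ with $\ga_i\in w^{\mu_i}(1+w^{-1}\C[[w^{-1}]])$. A module $M$ is tame if $M=\bigoplus M_\ga$, where $H_i(w)$ acts on $M_\ga$ by $\ga_i(w)$. Its \emph{support} is the set of $\ga$ with $M_\ga\neq0$.

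A \emph{site} is a pair $s=(i,a)\in I\times\C$. We call $a$ its \emph{coordinate}. Define the weight $\ga+s$ by
\[
(\ga+s)_j=\ga_j\cdot\frac{w-a+c_{ij}/2}{w-a-c_{ij}/2}.
\]
Draw a \emph{horizontal} arrow $(i,a)\to(i,a+1)$, and a \emph{slanted} arrow $(i,a)\to(j,a-\hf)$ for each $j\sim i$. Sites joined by an arrow are \emph{adjacent}. If the $\ga_i$ are rational, let $\om_\ga(i,a)$ be the order of vanishing of $\ga_i$ at $a$. Then
\begin{equation}\label{omega}
\om_{\ga+s}(t)-\om_\ga(t)=
\begin{cases}-1&\text{if }s\to t,\\ \phantom{-}1&\text{if }t\to s,\\ \phantom{-}0&\text{otherwise.}\end{cases}
\end{equation}
The free abelian group on the sites acts freely on weights. Indeed, suppose that $(i,a)$ occurs in $\theta=\sum\theta(s)s$ with $\operatorname{Re}a$ maximal. Then $\theta$ multiplies $\ga_i$ by a function of order $-\theta(i,a)$ at $a+1$.

\begin{proposition}\label{prop-local}
Let $M=\bigoplus M_\ga$ be a vector space graded by weights. The $\Y_\mu$-module structures on $M$ with these weight spaces are given by
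\[
E_{i,r}=\sum_a a^re_{(i,a)},\qquad F_{i,r}=\sum_a a^rf_{(i,a)},
\]
where each vector is killed by almost all $e_s,f_s$, and the following conditions hold for all $s=(i,a)$ and $t=(j,a')$.
\begin{itemize}
\item[(L1)] $e_sM_\ga\subseteq M_{\ga+s}$ and $f_sM_\ga\subseteq M_{\ga-s}$.
\item[(L2)] If $M_\ga\neq0$, then each $\ga_i$ is rational with at most simple poles, and $[e_s,f_t]=\de_{st}\Res_{w=a}\ga_i(w)$ on $M_\ga$.
\item[(L3)] If $c_{ij}=0$, then $[e_s,e_t]=[f_s,f_t]=0$. Otherwise
\begin{align*}
(a-a'-\tfrac{c_{ij}}2)\,e_se_t&=(a-a'+\tfrac{c_{ij}}2)\,e_te_s,\\
(a-a'-\tfrac{c_{ij}}2)\,f_tf_s&=(a-a'+\tfrac{c_{ij}}2)\,f_sf_t.
\end{align*}
\item[(L4)] If $i\sim j$ and $s'$ is in row $i$, then $[e_s,[e_{s'},e_t]]+[e_{s'},[e_s,e_t]]=0$, and likewise for $f$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X_k:M_\ga\to M_{\ga'}$ be the component of $E_{j,k}$, and suppose that some $X_k$ is nonzero. Relation \eqref{HE} reads
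\[
(\ga'_i-\ga_i)(wX_k-X_{k+1})=\tfrac{c_{ij}}2(\ga'_i+\ga_i)X_k.
\]
For $i=j$ it forces $\ga'_j\neq\ga_j$. Dividing by $\ga'_j-\ga_j$ and taking constant terms, we get $X_{k+1}=aX_k$ with $a$ independent of $k$. The relation then says that $\ga'=\ga+(j,a)$. This defines $e_s$, and $f_s$ is defined in the same way.

The sequences $(a^r)_{r\geq0}$ for distinct $a$ are linearly independent. Hence \eqref{EE}--\eqref{serre} and their analogues for $F$ are equivalent to (L3) and (L4). Comparing weights, we see that the relation for $[E,F]$ is equivalent to $[e_s,f_t]=0$ for $s\neq t$, together with
\[
\sum_a a^m[e_{(i,a)},f_{(i,a)}]v=H_{i,m}v\qquad(m\geq0,\ v\in M_\ga).
\]
This says that $[e_{(i,a)},f_{(i,a)}]v=\rho_av$ for scalars $\rho_a$, almost all zero, such that $\ga_i-\sum_a\rho_a/(w-a)$ is a polynomial. That is (L2).
\end{proof}

From (L3) we obtain
\begin{equation}\label{quad}
\begin{gathered}
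e_s^2=f_s^2=0,\qquad e_se_t=f_tf_s=0\ \text{ if }s\to t,\\
e_se_t=\kappa\, e_te_s,\quad f_tf_s=\kappa\, f_sf_t\ \text{ if $s\neq t$ are not adjacent,}
\end{gathered}
\end{equation}
where $\kappa=\kappa(s,t)$ is a nonzero scalar.

\subsection{Finite $W$-algebras}
Let $n\geq2$ and $1\leq\pi_1\leq\dots\leq\pi_n$. Put $\mu_i=\pi_{i+1}-\pi_i$ and $N_i=\pi_1+\dots+\pi_i$. The algebra $\Y_\pi(\gl_n)$ of \cite{BK1} has commuting generators $d_i^{(r)}$ for $i\leq n$, $r\geq1$. For $i<n$ it has generators $f_i^{(r)}$, $r\geq1$, and $e_i^{(r)}$, $r>\mu_i$. Write $d_i(u)=1+\sum_r d_i^{(r)}u^{-r}$ and $\eta_{ij}=\de_{ij}-\de_{i,j+1}$. The commutator $[e_i^{(r)},f_j^{(k)}]$ is the coefficient of $u^{1-r-k}$ in $-\de_{ij}d_i(u)^{-1}d_{i+1}(u)$. The other relations are
\begin{align*}
[d_i(u),e_j^{(k)}]&=\eta_{ij}\,d_i(u)\sum_{m\geq0}e_j^{(k+m)}u^{-m-1},\\
[d_i(u),f_j^{(k)}]&=-\eta_{ij}\sum_{m\geq0}f_j^{(k+m)}u^{-m-1}\,d_i(u),\\
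[e_i^{(r)},e_i^{(k+1)}]-[e_i^{(r+1)},e_i^{(k)}]&=e_i^{(r)}e_i^{(k)}+e_i^{(k)}e_i^{(r)},\\
[e_i^{(r)},e_{i+1}^{(k+1)}]-[e_i^{(r+1)},e_{i+1}^{(k)}]&=-e_i^{(r)}e_{i+1}^{(k)},
\end{align*}
the last two relations for $f$ with all products reversed, and \eqref{far}, \eqref{serre} for $e$ and for $f$. The algebra $W(\pi)$ is the quotient by the relations $d_1^{(r)}=0$ for $r>\pi_1$.

Set $Q_0=1$ and
\[
A_i(u)=\prod_{j=1}^i(u-j+1)^{\pi_j}d_j(u-j+1),\qquad Q_i(w)=(-1)^{N_i}A_i(\tfrac i2-w).
\]
We use the same letters for these series and for their eigenvalues. A joint eigenvalue $d=(d_i(u))$ defines a weight of $\Y_\mu(\mathfrak{sl}_n)$ by
\begin{equation}\label{gammaQ}
\ga_i(w)=\frac{Q_{i-1}(w)Q_{i+1}(w)}{Q_i(w-\hf)Q_i(w+\hf)}=(-u)^{\mu_i}\frac{d_{i+1}(u)}{d_i(u)},\qquad u=-w-\tfrac{i-1}2.
\end{equation}
The map $d\mapsto(\ga,Q_n)$ is bijective, because $h(u)\mapsto h(u)h(u-1)\cdots h(u-n+1)$ is a bijection of $1+u^{-1}\C[[u^{-1}]]$. For $s=(i,a)$ put $z_s=-a-\frac{i-1}2$.

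\begin{proposition}\label{prop-dict}
In a $\Y_\pi(\gl_n)$-module on which the $d_i(u)$ are simultaneously diagonalizable, the eigenspaces of $Q_n$ are submodules. For a fixed eigenvalue of $Q_n$, such modules are identified with the tame $\Y_\mu(\mathfrak{sl}_n)$-modules by \eqref{gammaQ} and
\begin{equation}\label{dict}
e_i^{(\mu_i+1+r)}=(-1)^{\pi_{i+1}+1}\sum_s z_s^re_s,\qquad f_i^{(1+r)}=(-1)^{\pi_i+1}\sum_s z_s^rf_s,
\end{equation}
where $s$ runs over the sites of row $i$. This identification is an isomorphism of categories.
\end{proposition}

\begin{proof}
Let $X_k$ be the component of $e_j^{(k)}$ from the eigenvalue $d$ to the eigenvalue $d'$. The relation for $[d_i,e_j]$ reads
\[
(1-d_i/d_i')X_k=\eta_{ij}\sum_{m\geq0}X_{k+m}u^{-m-1}.
\]
The coefficient of $u^{-2}$ for $i=j$ gives $X_{k+1}=zX_k$, with $z$ independent of $k$. For a nonzero component the relation then becomes $d'_i=d_i\cdot(u-z)/(u-z-\eta_{ij})$. Write $z=z_s$ with $s=(j,a)$. The last condition is equivalent to
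\begin{equation}\label{Qshift}
(w-a+\hf)\,Q'_j(w)=(w-a-\hf)\,Q_j(w),\qquad Q_i'=Q_i\quad(i\neq j),
\end{equation}
that is, to $\ga'=\ga+s$ and $Q_n'=Q_n$. The generators $f_j^{(k)}$ are handled in the same way. We obtain operators satisfying \eqref{dict} and (L1).

Now argue as in Proposition \ref{prop-local}. The relation for $[e,f]$ becomes (L2), by \eqref{gammaQ} and $u-z_s=-(w-a)$. For $s=(i,a)$ and $t=(j,a')$, the difference $z_t-z_s$ equals $a-a'$ if $j=i$, and $a-a'-\hf$ if $j=i+1$. So the remaining relations become (L3) and (L4).
\end{proof}

\subsection{Gelfand-Tsetlin modules}
In $W(\pi)$ each $A_i(u)$ is a monic polynomial of degree $N_i$. The coefficients of these polynomials generate $\Gamma$, and those of $A_n(u)$ are central \cite{BK2}, \cite{FMO}. A character of $\Gamma$ is therefore recorded by a \emph{tableau} $L=(L_1,\dots,L_n)$, where $L_i$ is the multiset of roots of $Q_i$. An entry $l$ of row $i$ in the notation of \cite{FRZ2} becomes $l+i/2$ in ours.

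A Gelfand-Tsetlin module is a finitely generated module which is the direct sum of the generalized eigenspaces $M(L)$ of $\Gamma$. Its support consists of the $L$ with $M(L)\neq0$.

\section{Separating sets of relations}\label{sec-sep}

Choose disjoint finite sets $\Pi_i$ (moving indices) and $\Omega_i$ (walls) for $i\in I$, and let $\Pi=\bigcup\Pi_i$. The set of \emph{separators} of row $i$ is $\Sigma_i=\Sigma_i^+\cup\Sigma_i^-$, where
\[
\Sigma_i^+=\Omega_i\cup\bigcup_{j\sim i,\ j>i}\Pi_j,\qquad \Sigma_i^-=\bigcup_{j\sim i,\ j<i}\Pi_j.
\]
A \emph{configuration} $x$ assigns a complex number $x_y$ to every moving index and every wall $y$. Its \emph{shift} is given by $\mu_i=|\Sigma_i|-2|\Pi_i|$, and its weight is
\begin{equation}\label{weight}
\ga^x_i(w)=\frac{\prod_{y\in\Sigma_i}(w-x_y)}{\prod_{p\in\Pi_i}(w-x_p-\hf)(w-x_p+\hf)}.
\end{equation}
The configuration is \emph{noncritical} if, for each $i$, the $x_p$ with $p\in\Pi_i$ are distinct. For $p\in\Pi_i$ let $x+\de_p$ be obtained by adding $1$ to $x_p$. Then
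\begin{equation}\label{step}
\ga^{x+\de_p}=\ga^x+(i,x_p+\hf).
\end{equation}

A \emph{relation} is a symbol $p\succ y$ or $y\succ p$ with $p\in\Pi_i$ and $y\in\Sigma_i$ for some $i$. A configuration $x$ satisfies $y\succ y'$ if $x_y-x_{y'}\in\hf+\Z_{\geq0}$.

\begin{definition}
Let $x$ satisfy all relations in a set $\cC$.
\begin{itemize}
\item[1.] $\cB_\cC(x)$ is the set of configurations in $x+\Z^\Pi$ which satisfy $\cC$. The vector space with basis $\{[x']\mid x'\in\cB_\cC(x)\}$ is denoted by $V_\cC(x)$.
\item[2.] $\cC$ is \emph{separating} for $x$ if the following holds whenever $p\neq q$ lie in the same $\Pi_i$ and $x_p-x_q\in\Z_{\geq0}$. There are distinct $y,y'\in\Sigma_i$ such that every member of $\cB_\cC(x)$ satisfies $p\succ y\succ q$ and $p\succ y'\succ q$.
\item[3.] $\cC(x)$ is the set of all relations satisfied by $x$. We write $\cB(x)$ and $V(x)$ for $\cB_{\cC(x)}(x)$ and $V_{\cC(x)}(x)$. We call $x$ \emph{separated} if $\cC(x)$ is separating for $x$.
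\end{itemize}
\end{definition}

To decide whether $x$ is separated one only has to inspect $x$ itself. All members of $\cB(x)$ satisfy the same relations. For noncritical $x$ and $p\in\Pi_i$ set
\[
\alpha_p(x)=-\frac{\prod_{y\in\Sigma_i^+}(x_p+\hf-x_y)}{\prod_{q\in\Pi_i\setminus\{p\}}(x_p-x_q)},\qquad
\beta_p(x)=\frac{\prod_{y\in\Sigma_i^-}(x_p-\hf-x_y)}{\prod_{q\in\Pi_i\setminus\{p\}}(x_p-x_q)}.
\]

\begin{theorem}\label{thm-constr}
Let $\cC$ be separating for a configuration $x^0$ of shift $\mu$. For $x\in\cB_\cC(x^0)$ put $H_i(w)[x]=\ga_i^x(w)[x]$ and
\begin{equation}\label{action}
\begin{split}
E_{i,r}[x]&=\sum_{p\in\Pi_i}(x_p+\hf)^r\alpha_p(x)\,[x+\de_p],\\
F_{i,r}[x]&=\sum_{p\in\Pi_i}(x_p-\hf)^r\beta_p(x)\,[x-\de_p],
\end{split}
\end{equation}
where $[x']=0$ for $x'\notin\cB_\cC(x^0)$. These formulas make $V_\cC(x^0)$ a thin $\Y_\mu$-module.
\end{theorem}

We postpone the proof to Section \ref{sec-proof}. It uses only Proposition \ref{prop-local} and the next lemma.

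\begin{lemma}\label{lem-conn}
The set $\cB_\cC(x)$ is closed under coordinatewise maximum and minimum, and it is connected by the steps $\pm\de_p$.
\end{lemma}

\begin{proof}
Each relation is preserved by maximum and minimum. So it suffices to connect $x'$ to $x''\neq x'$ when $x''-x'\geq0$. Among the $p$ with $x''_p\neq x'_p$ choose one with $\operatorname{Re}x'_p$ maximal. If $x'+\de_p$ violates a relation $y\succ p$, then $x'_y=x'_p+\hf$. Since $x''$ satisfies this relation, $x''_y\neq x'_y$, contrary to the choice of $p$. Thus $x'+\de_p\in\cB_\cC(x)$, and we conclude by induction.
\end{proof}

\section{Irreducibility and isomorphisms}

\begin{theorem}\label{thm-irr}
Let $\cC$ be separating for $x$. Then $V_\cC(x)$ is irreducible if and only if $\cB_\cC(x)=\cB(x)$. In particular, $V(x)$ is irreducible for every separated $x$.
\end{theorem}

\begin{proof}
Since the module is thin, its submodules are spanned by basis vectors. If $x'$ and $x'+\de_p$ lie in $\cB(x)$, then no separator of the row of $p$ has the value $x'_p+\hf$. Hence $\alpha_p(x')$ and $\beta_p(x'+\de_p)$ are nonzero, and $V(x)$ is irreducible by Lemma \ref{lem-conn}.

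If $\cB_\cC(x)\neq\cB(x)$, there are $p\in\Pi_i$ and $y\in\Sigma_i^+$ such that both $y\succ p$ and $p\succ y$ occur in $\cB_\cC(x)$. A step from the first relation to the second starts at $x'_y=x'_p+\hf$ and has coefficient $\alpha_p(x')=0$ or $\beta_y(x')=0$. So the configurations with $y\succ p$ span a proper nonzero submodule.
\end{proof}

Call a separated configuration $x$ \emph{reduced} if no moving entry is constant on $\cB(x)$.

\begin{proposition}\label{prop-iso}
Let $x$ and $x'$ be reduced separated configurations of shift $\mu$.
\begin{itemize}
\item[(i)] For any $i\in I$ and $c\in\C$, some member of $\cB(x)$ has no moving entry equal to $c$ in row $i$.
\item[(ii)] $V(x)\simeq V(x')$ if and only if $x'\in\cB(x)$ after relabelling the sets $\Pi_i$ and $\Omega_i$.
\end{itemize}
\end{proposition}

\begin{proof}
If $x_p=c$, then by Lemma \ref{lem-conn} some step inside $\cB(x)$ moves $p$ away from $c$. No other moving entry of that row equals $c$ before the step. This proves (i).

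For $\ga$ in the support of $V(x)$, let $\nu_\ga(i,c)$ count the moving entries equal to $c$ in row $i$ of the corresponding configuration. By \eqref{step}, the increment $\nu_{\ga+s}-\nu_\ga$ along a step depends only on $s$. By (i), $\min_\ga\nu_\ga(i,c)=0$. So the support determines $\nu$, hence the moving entries, and then the walls by \eqref{weight}. The converse is clear.
\end{proof}

\section{Supports of irreducible tame modules}\label{sec-supp}

In this section and the next, $M$ is an irreducible tame $\Y_\mu$-module with support $S$. By (L2), $\om_\ga(s)\geq-1$ for all $\ga\in S$ and all $s$. We call $s$ a \emph{pole} of $\ga$ if equality holds. A \emph{word} is a product of letters $e_s,f_s$. The images of a nonzero weight vector under all words span a submodule, and hence span $M$. In particular, $S$ is connected by the steps $\pm s$.

\begin{lemma}\label{lem-finite}
Let $\ga\in S$ and let $\Theta$ be a finite set of sites. There are only finitely many $\theta\in\Z_{\geq0}\Theta$ with $\ga+\theta\in S$ or $\ga-\theta\in S$.
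\end{lemma}

\begin{proof}
By \eqref{omega}, the inequality $\om_{\ga+\theta}(i,a+1)\geq-1$ implies
\[
\theta(i,a)\leq1+\om_\ga(i,a+1)+\theta(i,a+2)+\sum_{j\sim i}\theta(j,a+\hf).
\]
This bounds $\theta$ by descending induction on $\operatorname{Re}a$. For $\ga-\theta$, use the site $(i,a-1)$ and ascending induction.
\end{proof}

\begin{lemma}\label{lem-weak}
If $s$ is not a pole of $\ga\in S$, then $e_s$ and $f_s$ vanish on $M_\ga$.
\end{lemma}

\begin{proof}
Give a letter $e_t$ or $f_t$ applied at a weight $\ga'$ the degree $\om_{\ga'}(t)+1$. The degree of a word applied at $\ga$ is the sum of the degrees of its letters. If a word is nonzero on $M_\ga$, all its letters have nonnegative degree.

The right-hand side of \eqref{omega} is antisymmetric in the two sites. Hence replacing $e_tf_{t'}$ by $f_{t'}e_t$ preserves the degree. By (L2), this replacement produces an extra term only when $t=t'$ is a pole, and then the two deleted letters have degree zero. Thus every word acts on $M_\ga$ as a combination of words $f\cdots f\,e\cdots e$ of the same degree, involving no new sites. By Lemma \ref{lem-finite}, only finitely many words of this form with sites in a given finite set $\Theta$ are nonzero on $M_\ga$. So all words with sites in $\Theta$ and sufficiently large degree vanish on $M_\ga$.

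Suppose that $e_sv\neq0$ or $f_sv\neq0$ for some $v\in M_\ga$. This vector generates $M$. Therefore $v=Tv$, where $T$ is a finite combination of words from $\ga$ to $\ga$, each of positive degree. Then $v=T^kv=0$ for large $k$, a contradiction.
\end{proof}

Call a weight vector $v$ \emph{pure} if, for every $s$, at least one of $e_sv$ and $f_sv$ is zero.

\begin{lemma}\label{lem-pure}
Let $N$ be a direct sum of irreducible tame modules.
\begin{itemize}
\item[(i)] Every nonzero $N_\ga$ contains a nonzero pure vector.
\item[(ii)] If $v$ is pure, so are $e_sv$ and $f_sv$.
\item[(iii)] On a pure vector, every word acts as a multiple of a word in which no site occurs in both an $e$ and an $f$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a pole $s$ of $\ga$ with residue $\rho_s$, let $T_s=e_sf_s$ act on $N_\ga$. By (L2) and \eqref{quad}, $T_s^2=\rho_sT_s$. For $s\neq t$ we also have
\[
T_sT_t=e_se_tf_sf_t=e_te_sf_tf_s=T_tT_s,
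\]
both sides being zero if $s,t$ are adjacent. Let $v$ be a common eigenvector of these finitely many operators. If $T_sv=\rho_sv$, then $e_sv=0$. If $T_sv=0$, then $f_se_sv=-\rho_sv$, so $f_sv=0$. The other sites are covered by Lemma \ref{lem-weak}.

(ii) Let $v\in N_\ga$ and $e_sv\neq0$, so that $s$ is a pole of $\ga$. If $t=s$ or $t\to s$, then $e_te_sv=0$. If $s\to t$, then $\om_{\ga+s-t}(s)=-2$, so $f_te_sv=0$. For all other $t$, both $e_t$ and $f_t$ commute with $e_s$ up to a scalar. Hence $e_sv$ is pure. Similarly, if $f_sv\neq0$, then $f_tf_sv=0$ for $t=s$ or $s\to t$, and $e_tf_sv=0$ for $t\to s$.

(iii) Choose two letters $e_s,f_s$ of the word at minimal distance, over all $s$. In the subword which they bound, every $e$ commutes with every $f$, except for the two ends. So the two ends can be brought next to each other. By (ii) their product is then applied to a pure vector, on which it acts as a scalar by (L2). Now use induction on the length.
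\end{proof}

Fix $\ga^0\in S$ and write each $\ga\in S$ as $\ga^0+\sum_s h_\ga(s)s$.

\begin{proposition}\label{prop-supp}
The module $M$ is thin and is determined up to isomorphism by $S$. Moreover:
\begin{itemize}
\item[(S1)] The set $\{h_\ga\mid\ga\in S\}$ is closed under pointwise maximum and minimum.
\item[(S2)] If $\ga,\ga+s\in S$, then $e_sM_\ga=M_{\ga+s}$ and $f_sM_{\ga+s}=M_\ga$.
\item[(S3)] Let $\ga\in S$. If $s$ is a pole of $\ga$, exactly one of $\ga\pm s$ lies in $S$. Otherwise neither does.
\item[(S4)] If $s_1\to s_2\to s_3\to s_1$, then the weights $\ga$, $\ga+s_1$, $\ga+s_1+s_2$ and $\ga+s_1+s_2+s_3$ cannot all lie in $S$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $v\in M_\ga$ be pure and nonzero. Let $\ga+\theta_+-\theta_-\in S$, where $\theta_\pm\geq0$ have disjoint supports. By Lemma \ref{lem-pure}(iii), this weight space is spanned by the images of $v$ under words whose letters $e$ have total site $\theta_+$ and whose letters $f$ have total site $\theta_-$. For $\theta_\pm=0$ this gives thinness, and for a single site it gives (S2). In such a word every $e$ commutes with every $f$. Hence $\ga+\theta_+$ and $\ga-\theta_-$ lie in $S$, which is (S1). Statement (S3) follows from (L2), (S2), Lemma \ref{lem-weak} and the purity of $v$.

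Let $M'$ be another irreducible tame module with support $S$, and let $0\neq v'\in M'_\ga$. By (S3), $(v,v')$ is pure in $M\oplus M'$. By Lemma \ref{lem-pure}(iii) it generates a submodule whose $\ga$-weight space has dimension one. This proper submodule maps onto both summands, so $M\simeq M'$.

Suppose that the four weights in (S4) lie in $S$, and let $\ga'$ be the last one. By \eqref{omega} and (S3), $\om_{\ga'}(s_1)=\om_\ga(s_1)=-1$ and $\om_{\ga'}(s_3)=-1$. Then $\om_{\ga'-s_1}(s_3)=-2$, so $\ga'-s_1\notin S$, and therefore $\ga'+s_1\in S$. The same situation now occurs for $\ga+s_1$ and the triple $s_2,s_3,s_1$. Repeating the argument gives $\ga+k(s_1+s_2+s_3)\in S$ for all $k\geq0$. This contradicts Lemma \ref{lem-finite}.
\end{proof}

The next lemma reduces the classification to finding suitable coordinates on $S$.

\begin{lemma}\label{lem-recog}
Suppose that to each $\ga\in S$ is assigned a noncritical configuration $x(\ga)$ of weight $\ga$, with fixed index sets. Suppose also that whenever $\ga,\ga+(i,a)\in S$, we have $x(\ga+(i,a))=x(\ga)+\de_p$ for some $p\in\Pi_i$ with $x_p(\ga)=a-\hf$. Then $x^0=x(\ga^0)$ is separated, $x(S)=\cB(x^0)$, and $M\simeq V(x^0)$.
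\end{lemma}

\begin{proof}
Let $x=x(\ga)$, $p\in\Pi_i$, $\epsilon=\pm1$, $a=x_p+\epsilon/2$ and $s=(i,a)$. Let $k$ be the number of separators of row $i$ with value $a$. Let $\nu\in\{0,1\}$ be the number of moving entries of row $i$ equal to $x_p+\epsilon$. Then $\om_\ga(s)=k-1-\nu$, and $x+\epsilon\de_p\in\cB(x)$ if and only if $k=0$.

If $\ga+\epsilon s\in S$, its configuration is $x+\epsilon\de_p$. So $\nu=0$, and $k=0$ by (S3). Conversely, let $k=0$. Then $\nu=0$ and $s$ is a pole. Since $\ga-\epsilon s\in S$ would require $\nu=1$, we get $\ga+\epsilon s\in S$. Thus the steps inside $S$ match the steps inside $\cB(x^0)$. Both sets are connected, so $x(S)=\cB(x^0)$.

Suppose that $p,q\in\Pi_i$ satisfy $x^0_p-x^0_q\in\Z_{>0}$, with at most one separator between them. As long as $x_p-x_q\geq2$, one of the points $x_p-\hf$ and $x_q+\hf$ carries no separator. So we can decrease the difference inside $\cB(x^0)$ until it equals $1$. The corresponding weight $\ga$ has a pole at $s=(i,x_q+\hf)$. By (S3), one of $\ga\pm s$ lies in $S$, and its configuration is critical, a contradiction.

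Hence $x^0$ is separated. The irreducible tame modules $M$ and $V(x^0)$ have the same support, so they are isomorphic.
\end{proof}

\section{Classification of irreducible tame modules}\label{sec-class}

In this section we prove the following statement. Together with Theorems \ref{thm-constr} and \ref{thm-irr} it gives Theorem \ref{thm-C}, and Proposition \ref{prop-iso} then describes the isomorphism classes.

\begin{theorem}\label{thm-class}
Every irreducible tame $\Y_\mu$-module is isomorphic to $V(x)$ for a reduced separated configuration $x$ of shift $\mu$.
\end{theorem}

\subsection{The poset of boxes}
We apply Birkhoff's construction to the distributive lattice $S$. A \emph{box} with site $s$ is a pair $(s,k)$, $k\in\Z$, such that $h_\ga(s)\geq k$ holds for some but not all $\ga\in S$. Let $J(\ga)$ be the set of boxes $(s,k)$ with $h_\ga(s)\geq k$. We call the sets $J(\ga)$ \emph{states}. Any two states differ in finitely many boxes. By (S1), states are closed under finite unions and intersections.

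Write $b\leq c$ if every state containing $c$ contains $b$. Since $S$ is connected, for each box there are two states which differ in that box alone. Hence $\leq$ is a partial order. States are order ideals. Intervals are finite, since each is contained in a difference of two states. We write $b\lessdot c$ if $c$ covers $b$.

\begin{lemma}\label{lem-poset}
\begin{itemize}
\item[(i)] An order ideal which differs from a state in finitely many boxes is a state.
\item[(ii)] If $K$ is a finite convex set of boxes, there is a state $J$ disjoint from $K$ such that $J\cup K'$ is a state for every order ideal $K'$ of $K$.
\item[(iii)] Boxes with equal or adjacent sites are comparable.
\item[(iv)] If $b\lessdot c$ have sites $s,t$, then $s\to t$.
\item[(v)] If the sites of $b\lessdot b'\lessdot b''$ form an oriented triangle, then the interval $[b,b'']$ has a fourth element.
\end{itemize}
\end{lemma}

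\begin{proof}
(i) Given such an ideal $J$, we find states $J^-\subseteq J\subseteq J^+$ by taking finite intersections and unions. For $b\in J$ and $c\notin J$ we have $c\not\leq b$, so some state $J_{bc}$ contains $b$ and omits $c$. Then
\[
J=J^-\cup\bigcup_{b\in J\setminus J^-}\Big(J^+\cap\bigcap_{c\in J^+\setminus J}J_{bc}\Big),
\]
and all these operations are finite.

(ii) Take a state containing $K$, and delete every box which is greater than or equal to an element of $K$. The deleted boxes lie outside any state disjoint from $K$, so there are finitely many of them. Call the result $J$. By convexity each $J\cup K'$ is an ideal, and (i) applies.

(iii) This is clear for equal sites. Suppose that two incomparable boxes have sites $s\to t$. By (ii) there is $\ga$ with $\ga,\ga+s,\ga+t\in S$. Then $\om_{\ga+s}(t)=-2$, which is impossible.

(iv) Apply (ii) to $K=\{b,c\}$, with $J=J(\ga)$. Then $\ga,\ga+s,\ga+s+t\in S$, and $s\neq t$ by (S3). Also $\ga+t\notin S$, because $J\cup\{c\}$ is not an ideal. By (S2), $e_te_s\neq0=e_se_t$ on $M_\ga$. Now \eqref{quad} forces $s\to t$.

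(v) Otherwise $\{b,b',b''\}$ is convex, and (ii) contradicts (S4).
\end{proof}

By (iv), every step of a saturated chain is horizontal or slanted. A horizontal step increases the coordinate by $1$, and a slanted step decreases it by $\hf$. By (iii), a box has at most one upper cover and at most one lower cover with a given site. Its horizontal upper and lower covers, when they exist, are its \emph{successor} and its \emph{predecessor}. The next lemma is the key to the classification.

\begin{lemma}\label{lem-exchange}
Given a saturated chain, every redistribution of its horizontal steps among its slanted steps is realized by a saturated chain with the same endpoints, which visits the same sequence of rows.
\end{lemma}

\begin{proof}
It suffices to interchange the two steps of a chain $b\lessdot b'\lessdot b''$ in which exactly one step is horizontal. We use induction on the cardinality of $[b,b'']$, for both orders of the steps at once. Suppose that the horizontal step comes first.

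The three sites form an oriented triangle. By Lemma \ref{lem-poset}(v) the interval has a fourth element, and we choose a saturated chain from $b$ to $b''$ through it. This chain increases the coordinate by $\hf$, so it has a horizontal step.

If its length is $2$, its other step is slanted. The horizontal step is not the first, because $b'$ is the only successor of $b$. So this is the required chain.

If its length is at least $3$, any two consecutive steps span an interval smaller than $[b,b'']$. By induction we can move a horizontal step to the beginning without changing the length. The new chain passes through $b'$ and then takes at least two steps to reach $b''$. This contradicts $b'\lessdot b''$.

If the horizontal step comes second, argue in the same way with the predecessor of $b''$, moving a horizontal step to the end.
\end{proof}

\begin{corollary}\label{cor-succ}
Let $b<c$, and suppose that the coordinate of $c$ minus that of $b$ is nonnegative. Then $b$ has a successor which is $\leq c$, and $c$ has a predecessor which is $\geq b$.
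\end{corollary}

\begin{proof}
A saturated chain from $b$ to $c$ has a horizontal step, which can be moved to either end.
\end{proof}

\subsection{Moving entries}
A \emph{string} is a maximal chain of boxes linked by horizontal steps. Let $\Pi_i$ be the set of strings in row $i$. The coordinates of a string $p$ form an interval in a coset of $\Z$, and $J(\ga)\cap p$ is an initial part of $p$. If this part is empty, then $p$ has a first box, since any two states differ by a finite set. Likewise, if it is all of $p$, then $p$ has a last box.

So there is a unique number $x_p(\ga)$ with the following two properties. The string has a box with coordinate $x_p(\ga)-\hf$ or $x_p(\ga)+\hf$. A box of $p$ with coordinate $a$ lies in $J(\ga)$ exactly when $x_p(\ga)-a>0$. A step from $\ga$ to $\ga+(i,a)$ inside $S$ changes one $x_p$, with $p\in\Pi_i$, from $a-\hf$ to $a+\hf$, and changes nothing else.

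\begin{lemma}\label{lem-distinct}
For each $\ga\in S$ and each $i$, the numbers $x_p(\ga)$, $p\in\Pi_i$, are distinct.
\end{lemma}

\begin{proof}
Suppose that two strings have the same value $\xi$. In each, choose a box with coordinate $\xi-\hf$ or $\xi+\hf$. Such a box lies in $J(\ga)$ exactly when its coordinate is $\xi-\hf$. By Lemma \ref{lem-poset}(iii) the two boxes are comparable, say $b<c$. Since $J(\ga)$ is an ideal, $b$ cannot be at $\xi+\hf$ with $c$ at $\xi-\hf$. So Corollary \ref{cor-succ} applies.

If both coordinates are $\xi-\hf$, the successor of $b$ lies in $J(\ga)$, which is false. If both are $\xi+\hf$, the predecessor of $c$ lies outside $J(\ga)$, which is also false. In the remaining case $b$ has a successor. Then both strings have boxes at $\xi+\hf$, and we have just excluded this.
\end{proof}

\begin{lemma}\label{lem-strings}
There are finitely many strings.
\end{lemma}

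\begin{proof}
Consider a string containing a box $c\notin J(\ga^0)$. Let $b$ be minimal among the finitely many boxes $\leq c$ outside $J(\ga^0)$. Then $J(\ga^0)\cup\{b\}$ is a state, so the site of $b$ is a pole of $\ga^0$. This leaves finitely many possibilities for $b$. Replace $c$ by the least box of its string which is $\geq b$, and put $K=[b,c]$. Every box has finitely many covers, so it is enough to bound $|K|$ in terms of $\g$.

By Lemma \ref{lem-exchange} and the choice of $c$, all covers in $K$ are slanted. In particular, the boxes of $K$ have distinct sites. Let $\chi$ be the indicator function of this set of sites. We compare
\[
\chi(i,a+\hf)+\chi(i,a-\hf)\qquad\text{with}\qquad\sum_{j\sim i}\chi(j,a).
\]
If the left side is $2$, the two boxes are comparable and are joined by two slanted steps. By Lemma \ref{lem-poset}(v), the right side is then at least $2$. Suppose that the left side is $1$. A box other than $c$ has an upper cover in $K$, and a box other than $b$ has a lower cover in $K$. So the right side is at least $1$, unless $c$ has site $(i,a+\hf)$ or $b$ has site $(i,a-\hf)$.

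Let $k_i$ be the number of boxes of $K$ in row $i$. Summing over $a$ gives $\sum_jc_{ij}k_j\leq2$, and hence $\sum_{i,j}c_{ij}k_ik_j\leq2\sum_ik_i$. The Cartan matrix is positive definite, so $|K|$ is bounded.

Strings contained in $J(\ga^0)$ are treated in the same way with the order reversed.
\end{proof}

\subsection{Walls}
Define
\[
P_i(w)=\ga_i(w)\,\frac{\prod_{p\in\Pi_i}(w-x_p(\ga)-\hf)(w-x_p(\ga)+\hf)}{\prod_{j\sim i}\prod_{q\in\Pi_j}(w-x_q(\ga))}.
\]
This is a rational function with leading coefficient $1$. It is unchanged by a step inside $S$, so it does not depend on $\ga$.

\begin{lemma}\label{lem-walls}
Each $P_i$ is a polynomial.
\end{lemma}

\begin{proof}
Fix $s=(i,a)$. Let $m(\ga)$ be the number of strings $q$ in the rows $j\sim i$ with $x_q(\ga)=a$.

Suppose first that some box $b$ has site $s$. Choose $\ga\in S$ such that $\ga+s\in S$ and $J(\ga+s)=J(\ga)\cup\{b\}$. Then $\om_\ga(s)=-1$, and the string of $b$ has value $a-\hf$. Hence $\ord_aP_i\geq-m(\ga)$. We claim that $m(\ga)=0$.

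Otherwise a string $q$ in a neighbouring row has value $a$. It has a box $c$ with coordinate $a-\hf$ or $a+\hf$, and $c$ is comparable with $b$. In the first case $c\in J(\ga)$, so $c<b$. By Corollary \ref{cor-succ}, the successor of $c$ exists and is less than $b$, so it lies in $J(\ga)$. In the second case $c\notin J(\ga+s)$, so $b<c$. Then the predecessor of $c$ exists and lies outside $J(\ga)$. Both conclusions contradict $x_q(\ga)=a$.

Now suppose that no box has site $s$. By (S3), $\om_\ga(s)\geq0$ for all $\ga\in S$. So it suffices to find some $\ga$ with $m(\ga)=0$.

We first show that there are no boxes $b<c$ with sites $(j,a-\hf)$ and $(j',a+\hf)$, where $j\neq j'$ are neighbours of $i$. A saturated chain between such boxes would have $l$ slanted steps and $l/2+1$ horizontal steps, for some $l$. Since the Dynkin diagram is a tree, the chain reaches row $i$ after an odd number $k<l$ of slanted steps. By Lemma \ref{lem-exchange}, we may place exactly $(k+1)/2$ horizontal steps before that point. This produces a box with site $(i,a)$, a contradiction.

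Choose $\ga$ with $m(\ga)$ minimal, and suppose that $x_q(\ga)=a$ for some $q\in\Pi_j$, $j\sim i$. If $q$ has a box $c$ at $a+\hf$, add to $J(\ga)$ all boxes $\leq c$. The result is a state, and it remains a state when $c$ is omitted. In the latter state $q$ has value $a$. By Lemma \ref{lem-distinct}, no string of row $j$ has value $a$ once $c$ is included. A string in another row $j'\sim i$ can acquire the value $a$ only through the addition of a box with site $(j',a-\hf)$. The previous paragraph excludes this. So $m$ has decreased.

If $q$ has no box at $a+\hf$, it has a box $b$ at $a-\hf$. Removing from $J(\ga)$ all boxes $\geq b$ decreases $m$ for the same reasons. Hence $m(\ga)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
Take the strings as moving indices, and the roots of $P_i$, with multiplicities, as the walls of row $i$. By Lemmas \ref{lem-distinct}--\ref{lem-walls}, the configurations $x(\ga)$ satisfy the hypotheses of Lemma \ref{lem-recog}. So $x(\ga^0)$ is separated and $M\simeq V(x(\ga^0))$. Every string contains a box, so no moving entry is constant.
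\end{proof}

By Proposition \ref{prop-dict}, this also classifies the irreducible tame modules over $\Y_\pi(\gl_n)$, and in particular over $\Y(\gl_n)$.

\subsection{Finite-dimensional modules for Yangians}

\begin{corollary}
The finite-dimensional irreducible tame modules over the Yangian $\Y_0(\g)$ are the modules $V(x)$ for which the following holds for all $i\in I$ and $c\in\C$. List in decreasing order the moving entries of row $i$ in $c+\Z$ together with the separators of row $i$ in $c+\hf+\Z$. Then the list is a concatenation, possibly empty, of blocks of the form (separator, moving entry, separator).
\end{corollary}

\begin{proof}
The set $\cB(x)$ is finite if and only if every moving index $p$ satisfies some relations $y\succ p\succ y'$. Indeed, if one of the two is missing, then $x_p$ can be moved indefinitely. Otherwise, following relations upwards or downwards from $p$ leads to a wall.

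Let $x$ be separated with $\cB(x)$ finite. Then a list with $k$ moving entries contains at least $2k$ separators, with equality exactly in the stated case. For $\mu=0$ we have $|\Sigma_i|=2|\Pi_i|$, so equality holds in every list. Conversely, the stated condition implies that $x$ is separated, that its shift is $0$, and that $\cB(x)$ is finite.
\end{proof}

\section{Tame modules for finite $W$-algebras}\label{sec-W}

The \emph{segment} of length $m$ with centre $c$ is the set of roots of
\[
T_{m,c}(w)=\prod_{k=0}^{m-1}\Big(w-c-\frac{m-1}2+k\Big).
\]
We put $T_{m,c}=1$ for $m\leq0$. Comparing roots gives
\begin{equation}\label{segments}
\frac{T_{m-1,c}(w)\,T_{m+1,c}(w)}{T_{m,c}(w-\hf)\,T_{m,c}(w+\hf)}=
\begin{cases}w-c&\text{if }m=0,\\1&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
A \emph{framed tableau} is a tableau with a partition of its top row into segments, of lengths $m_k\leq n$ and centres $c_k$, such that
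\[
\Phi_i=\prod_kT_{m_k-n+i,\,c_k}
\]
divides $Q_i$ for all $i$. The roots of $\Phi_i$ are the \emph{frozen} entries of row $i$. The associated configuration for $\mathfrak{sl}_n$ has, in row $i$, the roots of $Q_i/\Phi_i$ as moving entries and one wall at $c_k$ for each $k$ with $m_k=n-i$. We denote a framed tableau and its configuration by the same letter $x$.
\end{definition}

By \eqref{segments}, the weights \eqref{gammaQ} and \eqref{weight} of a framed tableau agree. Let $\cC$ be separating for $x$, and take $Q_n$ from the top row. By Theorem \ref{thm-constr} and Proposition \ref{prop-dict}, $V_\cC(x)$ is a $\Y_\pi(\gl_n)$-module. On $[x']$ the series $Q_i(w)$ acts by the polynomial $\Phi_i(w)\prod_{p\in\Pi_i}(w-x'_p)$. In particular, $d_1^{(r)}$ acts as zero for $r>\pi_1$. So \emph{$V_\cC(x)$ is a thin $W(\pi)$-module}, with the action given by \eqref{dict} and \eqref{action}.

If all segments have length one, only the top row is frozen, and its entries are the walls of row $n-1$. The relations and the action are then those of \cite{FRZ2}.

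\begin{proof}[Proof of Theorem \ref{thm-A}]
We have just proved (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Let $M$ be tame. By Proposition \ref{prop-dict} and Theorem \ref{thm-class}, it corresponds to $V(x)$ for a reduced separated configuration $x$. Put $\Pi_0=\Pi_n=\emptyset$. By \eqref{Qshift}, the function
\[
\Phi_i(w)=Q_i(w)\Big/\prod_{p\in\Pi_i}(w-x'_p)
\]
is the same for all basis vectors $[x']$. By Proposition \ref{prop-iso}(i) it has no poles, so it is a monic polynomial. Comparing \eqref{gammaQ} with \eqref{weight} gives
\[
\Phi_{i-1}(w)\Phi_{i+1}(w)=\Phi_i(w-\hf)\Phi_i(w+\hf)\prod_{y\in\Omega_i}(w-x_y),\qquad1\leq i<n.
\]
This recursion determines all $\Phi_i$ from $\Phi_0=1$ and $\Phi_1$. Take a segment of length $n$ centred at each root of $\Phi_1$, and a segment of length $n-i$ centred at each wall of row $i$. By \eqref{segments}, the polynomials attached to these segments satisfy the same recursion with the same initial values. Hence $x$ is the configuration of a framed tableau with top row given by $Q_n$, and $M\simeq V(x)$.
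\end{proof}

\begin{example}\label{ex-crit}
Let $W(\pi)=U(\gl_n)$ with $n\geq3$. Take a top row consisting of the segment $\{\hf,-\hf\}$ and $n-2$ segments of length one. Then row $n-1$ has the frozen entry $0$, and row $n-2$ has a wall at $0$. Let one moving entry of row $n-1$ be an integer. Choose the other moving entries and the other top entries so that, together with $1$, they are linearly independent over $\mathbb Q$.

Then $x$ is separated and $\cC(x)=\emptyset$. So $V(x)$ is irreducible and thin, with basis indexed by all of $x+\Z^\Pi$. Its support contains tableaux in which $0$ occurs twice in row $n-1$. Hence it is not a subquotient of any relation module.
\end{example}

\subsection{Relation modules}
We recall the terminology of \cite{FRZ1}, \cite{FRZ2}, in which only the top row is frozen. There a set of relations $\cC$ may also contain inequalities between top entries, which do not affect $\cB_\cC(x)$. A tableau \emph{realizes} $\cC$ if it satisfies $\cC$ and if entries of one row have integral difference only when they are linked by a chain of relations in $\cC$. The set $\cC$ is \emph{admissible} if the Gelfand-Tsetlin formulas make $V_\cC(x)$ a module for every realization $x$. The modules so obtained are the relation modules.

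\begin{proof}[Proof of Theorem \ref{thm-B}]
The support of a relation module is noncritical, since the formulas are undefined otherwise. Conversely, let $M$ be an irreducible Gelfand-Tsetlin module with noncritical support. The coefficients of $Q_n$ are central and have a common eigenvector, so they act by scalars. We first show that $M$ is tame.

Label each entry below the top row by its row, its class modulo $\Z$, and its rank within that class. For $L$ in the support and $i<n$, Hensel's lemma gives a unique factorization
\[
Q_i(w)=\prod_p(w-x_p-\tau_p)
\]
over the completion of $\Gamma$ at $L$. Here the $x_p$ are the entries of $L_i$, and the $\tau_p$ lie in the maximal ideal. Each $\tau_p$ acts locally nilpotently on $M(L)$. This defines operators $\tau_p$ on $M$, which we take to be zero wherever the label $p$ is absent.

Let $U\subseteq M(L)$ be a finite-dimensional $\Gamma$-submodule, and let $X_k:U\to M(L')$ be the components of the $e_j^{(k)}$. The algebra $\Gamma\otimes\Gamma$ acts on such maps through their source and target. As in Proposition \ref{prop-dict}, $X_{k+1}=zX_k$, now with $z\in\Gamma\otimes\Gamma$. Suppose that $X_{\mu_j+1}\neq0$, and let $R$ be the quotient of $\Gamma\otimes\Gamma$ by its annihilator. This is a finite-dimensional local ring. The computation in Proposition \ref{prop-dict} shows that \eqref{Qshift} holds over $R$ for some $a\in R$, where the primes refer to the target.

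Putting $w=a-\hf$ gives $Q_j(a-\hf)=0$. Since the $x_p$ are distinct, all factors but one are units. So $a-\hf=x_p+\tau_p$ for some $p$. Cancelling in \eqref{Qshift}, we get
\[
Q'_j(w)=(w-x_p-1-\tau_p)\prod_{q\neq p}(w-x_q-\tau_q).
\]
Thus $L'=L+\de_p$. The labels are preserved because both tableaux are noncritical. By uniqueness of the factorizations over $R$, we have $\tau'_q=\tau_q$ for all $q$.

Hence the $\tau_q$ commute with all $e_j^{(k)}$, and in the same way with all $f_j^{(k)}$. They are locally nilpotent endomorphisms of an irreducible module, so they vanish. Therefore $M$ is tame.

Now regard all entries below the top row as moving. By \eqref{Qshift} and (S2), Lemma \ref{lem-recog} applies. So $M\simeq V(x)$ with $x$ separated. Let $\cC$ consist of $\cC(x)$ and of the inequalities which put the top entries of each class modulo $\Z$ in decreasing order. Then $x$ realizes $\cC$.

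Let $x'$ be any realization of $\cC$, and suppose that $x'_p-x'_q\in\Z$ for distinct $p,q\in\Pi_i$. Then $p$ and $q$ are linked in $\cC$, so $x_p-x_q\in\Z$. As $x$ is separated, $\cC$ contains relations which place two separators between $p$ and $q$. So $\cC$ is separating for $x'$. By Theorem \ref{thm-constr}, $\cC$ is admissible, and $M\simeq V_\cC(x)$ is a relation module.
\end{proof}

\subsection{Highest weight tame modules}
Theorem \ref{thm-A} gives a finite test for tameness which involves only the highest weight.

\begin{corollary}
An irreducible highest weight $W(\pi)$-module is tame if and only if the tableau of its highest vector has a separated framing in which every moving entry $x_p$ has a separator of its row at $x_p+\hf$.
\end{corollary}

\begin{proof}
By the proof of Theorem \ref{thm-irr}, the vector $[x]\in V(x)$ is killed by all $e_i^{(r)}$ if and only if no $x+\de_p$ lies in $\cB(x)$. This is the stated condition on separators. Now apply Theorem \ref{thm-A} and the uniqueness of the irreducible module with a given highest weight.
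\end{proof}

\section{Proof of Theorem \ref{thm-constr}}\label{sec-proof}

Put $\cB=\cB_\cC(x^0)$. Since $\cC$ is separating, all members of $\cB$ are noncritical. Moreover, moving entries of one row with integral difference keep their order throughout $\cB$.

For $x,x'\in\cB$, formula \eqref{step} gives $\ga^{x'}=\ga^x+\theta$. Here $\theta(i,a)$ is the change in the number of $p\in\Pi_i$ with $x_p-a\in\hf+\Z_{\geq0}$. If the weights are equal, then $\theta=0$. So the rows agree as multisets, and $x=x'$. Thus distinct basis vectors have distinct weights.

The operators $e_s,f_s$ are read off from \eqref{action}. It remains to check the defining relations. Whenever two moving indices $p,q$ are under discussion, we write $D=x_p-x_q$.

\medskip
{\bf 1.} Relation \eqref{HE} and its analogue for $F$ amount to (L1), which holds by \eqref{step}.

\medskip
{\bf 2.} We check the off-diagonal terms of $[E_{i,r},F_{j,k}][x]$. Let $p\in\Pi_i$ and $q\in\Pi_j$ be distinct, with $x+\de_p-\de_q\in\cB$. By Lemma \ref{lem-conn}, both $x+\de_p$ and $x-\de_q$ lie in $\cB$. So we need
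\[
\alpha_p(x-\de_q)\beta_q(x)=\beta_q(x+\de_p)\alpha_p(x).
\]
Only the factors containing both $x_p$ and $x_q$ can differ. If $i=j$, they contribute $-1/(D(D+1))$ to each side. If $q\in\Sigma_i^+$, they contribute $-(D+\hf)(D+\frac32)$ to each side. In the other cases there are no such factors.

\medskip
{\bf 3.} We check the diagonal terms. Let $s=(i,a)$. We must show that $\ga_i^x$ has at most a simple pole at $a$, and that $[e_s,f_s]$ multiplies $[x]$ by the residue.

If neither of $a\pm\hf$ is a moving entry of row $i$, there is no pole and $e_s[x]=f_s[x]=0$. If both are, then two separators have the value $a$. Again there is no pole, and $e_s[x]=f_s[x]=0$ because $\cB$ is noncritical.

If exactly one of them is a moving entry $x_p$, the pole is at most simple. By \eqref{weight}, the residue is
\[
-\alpha_p(x)\beta_p(x+\de_p)\ \text{ if }x_p=a-\hf,\qquad
\alpha_p(x-\de_p)\beta_p(x)\ \text{ if }x_p=a+\hf.
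\]
If the neighbouring configuration lies in $\cB$, this is the required scalar. If it does not, some separator has the value $a$. Then both the residue and the commutator vanish.

\medskip
{\bf 4.} We reduce \eqref{EE}--\eqref{serre} to the generic case. Apply one of these relations to $[x]$ and consider the coefficient of $[x']$, where $x,x'\in\cB$. It is a sum over paths inside $\cB$ from $x$ to $x'$, each consisting of at most three steps $+\de_p$. We claim that the sum is unchanged if we admit all such paths in $x+\Z^\Pi$.

First, none of these paths meets a critical configuration. Suppose that two entries of one row coincide at some point of a path. Then the smaller of them has reached or passed the initial value of the larger. Since $x'\in\cB$, both entries and two separators between them must move along the path. This takes at least four steps. So all the coefficients $\alpha_p$ along the path are defined.

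Second, a path which leaves $\cB$ contributes zero. Some relation between $p\in\Pi_i$ and $y\in\Sigma_i^+$ holds at both ends of the path and fails in between. Since entries only increase, each of $p$ and $y$ overtakes the other at some step. At the step where $p$ overtakes $y$, the factor $x_p+\hf-x_y$ of $\alpha_p$ vanishes.

The coefficient of $[x']$ is therefore the value of a rational function of $x$, namely the sum over all paths. It suffices to prove that this function vanishes for generic $x$.

\medskip
{\bf 5.} We check \eqref{EE} and \eqref{far} in the form (L3), for generic $x$. Let the sites $s,t$ correspond to distinct indices $p\in\Pi_i$ and $q\in\Pi_j$, with $i\leq j$. Then $a-a'=D$. Up to a common factor, the coefficients of $e_se_t$ and $e_te_s$ are
\[
\frac1{D-1}\ \text{ and }\ \frac1{D+1}\quad\text{if }i=j,\qquad\quad
D-\hf\ \text{ and }\ D+\hf\quad\text{if }i\sim j.
\]
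They are equal if $c_{ij}=0$. This is (L3). If the same index moves twice, first through $t$ and then through $s$, then $a-a'-1=0$ and $e_te_s[x]=0$. So (L3) holds again.

\medskip
{\bf 6.} We check \eqref{serre} in the form (L4), for generic $x$. Let $s_k=(i,a_k)$ for $k=1,2$, and let $t=(j,a')$ with $i\sim j$. We need $G(s_1,s_2)+G(s_2,s_1)=0$, where
\[
G(s_1,s_2)=e_{s_1}e_{s_2}e_t-2e_{s_1}e_te_{s_2}+e_te_{s_1}e_{s_2}.
\]
For generic $x$ the numbers $a_k-a'+\hf$ are nonzero, so Step 5 allows us to move $e_t$ to the left. This gives
\[
G(s_1,s_2)=\frac{1-a_1+a_2}{(a_1-a'+\hf)(a_2-a'+\hf)}\;e_te_{s_1}e_{s_2}.
\]
By Step 5 again, $(1-a_1+a_2)e_{s_1}e_{s_2}+(1+a_1-a_2)e_{s_2}e_{s_1}=0$. This proves (L4).

\medskip
{\bf 7.} It remains to treat the analogues of \eqref{EE}--\eqref{serre} for $F$. Replace $x$ by $-x$, reverse the relations in $\cC$, and reverse the order on $I$. Up to a sign depending only on the row, $(-1)^rF_{i,r}$ then takes the form of $E_{i,r}$ with the wall factors omitted. Steps 4--6 do not use the wall factors, so they apply. The signs $(-1)^r$ account for the change of sign in \eqref{EE}. The theorem is proved. \qed

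\end{document}
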